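\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}

\title{Cyclic Particle Systems with Many Colors\\ on Thickened Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The cyclic particle system of Bramson and Griffeath fixates on $\Z$ when it has $\kappa\ge5$ colors, and it is a long-standing question whether many colors also force fixation in higher dimensions. For every odd $\kappa$ and every $d\ge1$, we exhibit a Cayley graph of the product of $\Z^d$ with a finite group on which they do not. Started from the uniform product distribution, every vertex almost surely changes color infinitely often, and there is a stationary distribution in which all $\kappa$ colors coexist. The same holds on a suitable thickening of any infinite vertex-transitive graph. The mean-field equation is conservative, so the usual block construction does not apply. We use its complete integrability to show that noise keeps neighboring populations out of phase, and that this stabilizes them.
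\end{abstract}

\section{Introduction}
The cyclic particle system (CPS) is the asynchronous counterpart of the cyclic cellular automaton (CCA). The first question about either model is whether a random coloring eventually freezes. Bello and Sivakoff~\cite{BS} studied this question for the CCA on regular trees. We study it for the CPS with many colors, on graphs that include bounded thickenings of $\Z^d$.

Given a graph of bounded degree and $\kappa\ge3$, the CPS is the Markov process $(\xi_t)_{t\ge0}$ of vertex colorings by $\Z_\kappa=\Z/\kappa\Z$ in which
\[
\xi_t(v)\ \longrightarrow\ \xi_t(v)+1\qquad\text{at rate}\qquad |\{w\sim v:\xi_t(w)=\xi_t(v)+1\}|.
\]
We call the neighbors counted here the \textit{predators} of $v$. Equivalently, each directed edge carries an independent Poisson clock, and when it rings the tail paints the head if it is a predator of the head. The system \textit{fixates} if every vertex changes color finitely many times, and it \textit{fluctuates} if every vertex changes color infinitely many times. The initial colors are always independent and uniform.

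For $\kappa\le4$, a frozen coloring of a connected graph is constant or has constant parity, so on an infinite transitive graph fixation is ruled out by symmetry and ergodicity. For $\kappa\ge5$ there is no such obstruction, because frozen colorings can mix all the colors. We prove fluctuation on the following graphs.

\begin{definition}\label{def:thick}
A \textbf{$\mu$-expander} is a finite simple $\mu$-regular graph $H$ whose adjacency matrix has norm at most $2\sqrt\mu$ on the vectors with sum zero. The \textbf{thickening} $G\langle H\rangle$ of a graph $G$ has vertex set $V(G)\times V(H)$. Distinct vertices $(x,a)$ and $(y,b)$ are adjacent iff either $x=y$, or $x\sim y$ in $G$ and $a\sim b$ in $H$. The clique $\{x\}\times V(H)$ is the \textbf{colony} at $x$.
\end{definition}

Throughout, $G$ is an infinite, connected, vertex-transitive graph of finite degree $D$, such as $\Z^d$ or a regular tree, and $M=|V(H)|$. We prove two theorems.

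\begin{theorem}\label{thm:fluc}
Let $\kappa\ge3$ be odd. There is $\mu_0=\mu_0(\kappa,D)$ such that for each $\mu\ge\mu_0$ there is $M_0$ with the following property. If $H$ is a $\mu$-expander with $M\ge M_0$ vertices, then the CPS fluctuates on $G\langle H\rangle$ almost surely.
\end{theorem}

\begin{theorem}\label{thm:coex}
Let $\kappa\ge3$ be odd. There is $\delta_0=\delta_0(\kappa,D)>0$ such that the following holds for each $\eta\in(0,1)$, once $\mu_0$ and $M_0$ are enlarged depending on $\eta$. For every $x\in V(G)$,
\[
\liminf_{t\to\infty}\PP(\text{each color occupies at least $\delta_0M$ vertices of the colony at $x$ at time $t$})\ge1-\eta.
\]
Moreover, the CPS on $G\langle H\rangle$ has a stationary distribution, invariant under the automorphisms of $G$, under which this event has probability at least $1-\eta$ and every color almost surely occurs infinitely often.
\end{theorem}

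The graph depends on $\kappa$, and our proof gives no explicit value of $M_0$. The theorems do not settle the case of the nearest-neighbor lattice $\Z^d$, and they do not cover even $\kappa$.

Bramson and Griffeath~\cite{BG} introduced the CPS and proved that on $\Z$ it fluctuates for $\kappa\le4$ and fixates for $\kappa\ge5$. Fisch~\cite{Fisch} found the same transition for the CCA. On $\Z^d$ with $d\ge2$, Fisch, Gravner and Griffeath~\cite{FGG} showed that the CCA fluctuates for every $\kappa$, because the initial coloring contains finite patterns that cycle forever. The infinite rainbow subtrees of~\cite{BS} play this role on trees. Random updating destroys such patterns, and for the CPS the predictions disagree. Simulations of nucleating spirals suggest that the CPS on $\Z^2$ fluctuates for every $\kappa$~\cite{Griffeath}, while Frachebourg and Krapivsky~\cite{FK} predict fixation from $\kappa=14$ on. Durrett~\cite{D92} proved coexistence of many colors for a long-range variant in which the update rate saturates at a threshold. For linear rates, he lists coexistence of three colors as Problem~7 of~\cite{D09}. To our knowledge, fluctuation of the CPS with $\kappa\ge5$ has not previously been proved on any amenable transitive graph. The next corollary shows that Euclidean geometry never forces fixation by itself, even in one dimension.

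\begin{corollary}
For all $d\ge1$ and $K\ge3$ there is a finite group $\Lambda$ and a Cayley graph of $\Z^d\times\Lambda$ on which the CPS fluctuates almost surely for every odd $\kappa$ with $3\le\kappa\le K$.
\end{corollary}
\begin{proof}
For each prime $p\equiv1\pmod4$, Lubotzky, Phillips and Sarnak~\cite{LPS} construct arbitrarily large Cayley graphs $H$ of degree $p+1$ in which all eigenvalues but the largest have modulus at most $2\sqrt p$. Then $\Z^d\langle H\rangle$ is a Cayley graph of the required form. Take $p$ large, then $H$ large, and apply Theorem~\ref{thm:fluc}.
\end{proof}

As $M\to\infty$, the color frequencies in a colony follow the periodic Volterra lattice
\begin{equation}\label{eq:ode}
\dot u_i=u_i(u_{i-1}-u_{i+1}),\qquad i\in\Z_\kappa.
\end{equation}
This equation conserves $\prod_iu_i$, so it has no attractor, and noise drives an isolated colony to a frozen state. A neighbor that oscillates in step does not help, since it lacks each color just when that color is needed. A neighbor that is out of step does help. For odd $\kappa$ it supplies each color with average frequency $1/\kappa$, however close it is to losing a color itself. This provides the strict gain that a block construction requires.

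The idea that noise and amplitude-dependent frequencies can stabilize a population in this way is due to Abta, Schiffer and Shnerb~\cite{ASS}, who studied it nonrigorously for predator-prey models. Barr\'e, Fernandez and Panel~\cite{BFP} proved an averaging principle for a single population with three colors. Inhomogeneous degrees or habitats are known to stabilize the deterministic equations~\cite{MK,SK}, but all of our colonies are identical. In Section~\ref{sec:res} we use the integrability of~\eqref{eq:ode} to show that almost every pair of orbits is out of step. In Section~\ref{sec:avg} we show that two adjacent colonies avoid the exceptional pairs. In Section~\ref{sec:fluc} we deduce that a colony containing all colors revives its neighbor, whatever the other colonies do, and we prove the theorems.

\section{Proof of Non-Resonance}\label{sec:res}
From now on $\kappa=2g+1$, and colors are added modulo $\kappa$. Let $\Delta$ be the set of strictly positive probability vectors on $\Z_\kappa$, with Lebesgue measure, and let $\Delta_\delta=\{u\in\Delta:\min_iu_i\ge\delta\}$. Let $\Phi_t$ be the flow of~\eqref{eq:ode}. Since $f=\prod_iu_i$ is conserved, the orbit of $u$ stays in $\Delta_{f}$. Define
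\[
F(u,v)=\sum_i\Big(v_i-\frac1\kappa\Big)\frac{u_{i-1}}{u_i},\qquad F_\ell(u,v)=\frac1\ell\int_0^\ell F(\Phi_tu,\Phi_tv)\,dt.
\]

\begin{lemma}\label{lem:nonres}
For almost every $(u,v)\in\Delta^2$, we have $F_\ell(u,v)\to0$ as $\ell\to\infty$.
\end{lemma}

We will show that almost every orbit is quasi-periodic, and that no nonzero frequency is shared by a set of orbits of positive measure. The first statement goes back to Kac and van Moerbeke~\cite{KvM}. We rederive it because we need a formula for the frequencies.

For a parameter $z$, set
\[
U_i=\begin{pmatrix}z&u_i\\-1&0\end{pmatrix},\qquad B_i=\begin{pmatrix}-u_i&-zu_i\\ z&z^2-u_{i-1}\end{pmatrix},\qquad A=U_\kappa U_{\kappa-1}\cdots U_1.
\]
Equation~\eqref{eq:ode} says that $\dot U_i=B_{i+1}U_i-U_iB_i$. Hence $\dot A=B_1A-AB_1$, so $P(z)=\operatorname{tr}A$ is conserved, and
\begin{equation}\label{eq:lax}
\dot A_{21}=z(A_{11}-A_{22})+(z^2-u_0+u_1)A_{21},\qquad \dot A_{11}-\dot A_{22}=-2z(u_1A_{21}+A_{12}).
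\end{equation}
Also $\det A=f$. Expanding the product gives $P(z)=\sum_S(-1)^{|S|}z^{\kappa-2|S|}\prod_{i\in S}u_i$, where $S$ ranges over the subsets of $\Z_\kappa$ with no two consecutive elements. Restricting this sum to $S\subseteq\{2,\dots,\kappa-1\}$ gives $-zA_{21}(z)$. We may therefore write $P(z)=zQ(z^2)$ with $Q(w)=w^g-w^{g-1}+\cdots$, and
\begin{equation}\label{eq:trace}
A_{21}(z)=-\prod_{j=1}^g(z^2-w_j),\qquad \sum_{j=1}^gw_j=1-u_0-u_1.
\end{equation}
Put $W(w)=wQ(w)^2-4f$, so that
\begin{equation}\label{eq:disc}
W(z^2)=P(z)^2-4f=(A_{11}-A_{22})^2+4A_{12}A_{21}.
\end{equation}

Up to a scalar and a diagonal conjugation, $A$ is the monodromy matrix of the periodic Jacobi operator with zero diagonal and off-diagonal entries $\sqrt{u_i}$. We use one standard fact about such operators~\cite[Section~7.1]{Teschl}. The $2\kappa$ roots $\zeta_1\le\dots\le\zeta_{2\kappa}$ of $P^2-4f$ are real, and the $\kappa-1$ roots of $A_{21}$ lie one in each of the intervals $[\zeta_{2j},\zeta_{2j+1}]$. Since $W(0)\ne0$, all roots of $W$ are positive.

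Call a pair $(Q,f)$, with $Q(w)=w^g-w^{g-1}+\cdots$ real and $f>0$, \textit{regular} if $W$ has $2g+1$ distinct positive roots $E_0<\dots<E_{2g}$. The regular pairs form an open subset of $\R^{g-1}\times\R$. Call $u\in\Delta$ regular if its pair is. For regular $u$, the fact just quoted lets us label the $w_j$ so that
\[
w_j\in I_j:=[E_{2j-2},E_{2j-1}],\qquad 1\le j\le g.
\]

\begin{lemma}\label{lem:generic}
Almost every $u\in\Delta$ is regular. Under the map $u\mapsto(Q,f)\in\R^g$, the preimage of a null set is null.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_g$ be distinct positive numbers with sum $1$. Consider the boundary point of $\Delta$ with $u_{2j-1}=q_j$ for $1\le j\le g$ and all other coordinates zero. There $Q(w)=\prod_j(w-q_j)$, so $P$ has simple roots. At nearby points of $\Delta$, the polynomial $(P-2\sqrt f)(P+2\sqrt f)$ has simple roots too. So the discriminant of $W$ is a polynomial in $u$ that does not vanish identically on $\Delta$, which proves the first claim.

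By varying the $q_j$, we see that on the face $\{u_0=0\}$ the map $u\mapsto Q$ has rank $g-1$ somewhere, and hence almost everywhere. Pick such a point with all other coordinates positive. There the differential of $f$ is nonzero but vanishes along the face, so $u\mapsto(Q,f)$ has rank $g$. As this map is polynomial, it is a submersion almost everywhere on $\Delta$, which proves the second claim.
\end{proof}

For a regular pair, $W$ is positive in the interior of each $I_j$. Define a $g\times g$ matrix by
\[
\Pi_{mj}=2\int_{I_j}\frac{w^{m-1}\,dw}{\sqrt{wW(w)}}.
\]
By multilinearity and the Vandermonde formula,
\begin{equation}\label{eq:det}
\det\Pi=2^g\int_{I_1\times\dots\times I_g}\ \prod_{j<l}(w_l-w_j)\prod_j\frac{dw_j}{\sqrt{w_jW(w_j)}}>0.
\end{equation}
Let $\omega=\Pi^{-1}(0,\dots,0,1)^{\top}$, and let $\Gamma=\{2\pi\,k\cdot\omega:k\in\Z^g\}$, a countable subgroup of $\R$.

\begin{lemma}\label{lem:qp}
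If $u$ is regular, then each coordinate of $t\mapsto\Phi_tu$ is a uniform limit of finite linear combinations of the functions $e^{\mathrm i\lambda t}$ with $\lambda\in\Gamma$.
\end{lemma}
\begin{proof}
The set $O_j=\{(w,Y):w\in I_j,\ Y^2=wW(w)\}$ is a smooth closed curve, on which $dw/Y$ extends to a smooth nonvanishing form. Orient $O_j$ by this form. Fixing base points, define $\alpha:O_1\times\dots\times O_g\to\R^g/\Pi\Z^g$ by
\[
\alpha_m=\sum_{j=1}^g\int^{(w_j,Y_j)}\frac{w^{m-1}\,dw}{Y},\qquad 1\le m\le g.
\]
Its Jacobian is a nonzero Vandermonde determinant, so it is a covering map of tori. It sends the loop $O_j$ to the class of the $j$th column of $\Pi$, so it is surjective on fundamental groups. Thus $\alpha$ is a diffeomorphism.

Along the orbit, let $z_j=\sqrt{w_j}$ and $Y_j=z_j(A_{11}-A_{22})(z_j)$. These are smooth in $t$, because the $w_j$ lie in disjoint intervals. By~\eqref{eq:disc}, $(w_j,Y_j)\in O_j$. Evaluating the first equation of~\eqref{eq:lax} at $z_j$ and using~\eqref{eq:trace}, we get
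\[
\dot w_j=\frac{Y_j}{\prod_{l\ne j}(w_j-w_l)}.
\]
Whenever all $Y_j$ are nonzero, Lagrange interpolation now gives
\begin{equation}\label{eq:linear}
\dot\alpha_m=\sum_j\frac{w_j^{m-1}}{\prod_{l\ne j}(w_j-w_l)}=\mathbf 1\{m=g\}.
\end{equation}
At a time when $Y_j=0$ we have $\dot w_j=0$, so $\dot Y_j=-2w_jA_{12}(z_j)$ by~\eqref{eq:lax}. This is nonzero, for otherwise $z_j$ would be a double root of~\eqref{eq:disc}. Such times are therefore isolated, and~\eqref{eq:linear} holds for all $t$ by continuity.

It follows that $\Pi^{-1}\alpha$ moves on $\R^g/\Z^g$ with constant velocity $\omega$. By~\eqref{eq:trace}, $u_0+u_1$ is a continuous function of this point, so it has the stated approximation property. Shifting the colors changes neither $Q$ nor $f$, so every $u_i+u_{i+1}$ has the property. Since $\kappa$ is odd, $2u_i$ is an alternating sum of $\kappa$ of these functions.
\end{proof}

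\begin{lemma}\label{lem:shear}
For each $\lambda\ne0$, the regular $u$ with $\lambda\in\Gamma$ form a null set.
\end{lemma}
\begin{proof}
Fix $Q$ belonging to some regular pair. The polynomial $W'=Q\cdot(Q+2wQ')$ has exactly one root, which is simple, between any two consecutive roots of $W$, and it has no others. As $W<0$ at the roots of $Q$, these are simple and can be labeled $q_j\in(E_{2j-1},E_{2j})$. Put $q_0=0$. Since $wQ(w)^2$ vanishes at $q_0,\dots,q_g$, the pair remains regular when $f$ is decreased. So the values of $f$ for which $(Q,f)$ is regular form an interval $(0,f_*)$. Parametrizing each $I_j$ by a cosine shows that $\Pi$, and hence $\omega$, is real-analytic on this interval.

We claim that $\omega\to0$ as $f\to0$. In this limit $E_0$ is of order $f$, while $q_j-E_{2j-1}$ and $E_{2j}-q_j$ are of order $\sqrt f$. With $E_{-1}=0$, and with constants depending on $Q$, we have on $I_j$
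\[
c\prod_{l=2j-3}^{2j}|w-E_l|\ \le\ wW(w)\ \le\ w^2Q(w)^2\ \le\ C(q_j-w)^2.
\]
Since $\int_0^1(x(x+s))^{-1/2}dx=O(\log(1/s))$ as $s\to0$, the lower bound shows that each entry of $\Pi$ is $O(\log(1/f))$. Next, restrict the integral~\eqref{eq:det} to $w_j\ge(q_{j-1}+q_j)/2$ for all $j$. There the Vandermonde factor is bounded below, so the upper bound gives $\det\Pi\ge c\log^g(1/f)$. By Cramer's rule, $|\omega|=O(1/\log(1/f))$, which proves the claim.

For each $k\in\Z^g$, the analytic function $f\mapsto2\pi\,k\cdot\omega-\lambda$ is thus not identically zero. Hence $\lambda\in\Gamma$ for only countably many $f$. Fubini's theorem and Lemma~\ref{lem:generic} finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonres}]
Along any orbit $\log v_i$ is bounded, so the time average of its derivative $v_{i-1}-v_{i+1}$ tends to zero. Since $\kappa$ is odd, each $v_i$ has time average $1/\kappa$.

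Fix a regular $u$. As $\Gamma(u)$ is countable, Lemmas~\ref{lem:generic} and~\ref{lem:shear} show that almost every $v$ is regular with $\Gamma(u)\cap\Gamma(v)=\{0\}$. By Lemma~\ref{lem:qp} and polynomial approximation of $1/x$, the function $u_{i-1}(t)/u_i(t)$ is a uniform limit of trigonometric polynomials with frequencies in $\Gamma(u)$. The function $v_i(t)-1/\kappa$ has mean zero, so it is a uniform limit of trigonometric polynomials with frequencies in $\Gamma(v)\setminus\{0\}$. The product of two such polynomials has no constant term. So each summand of $F(\Phi_tu,\Phi_tv)$ has time average zero.
\end{proof}

\section{Proof of Averaging}\label{sec:avg}
We now slow down time so that each clock rings at rate $1/\mu$. Put $\Omega=M/\mu$ and assume $M\ge D\mu^2$. Every vertex then changes color at rate at most $\Omega+D\le2\Omega$.

We study two adjacent colonies and replace the rest of the graph by an adversary.

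\begin{definition}
A \textbf{control} assigns to each vertex of two adjacent colonies a number of additional predators in $\{0,\dots,(D-1)\mu\}$, as a measurable function of time and of the coloring of these two colonies. The \textbf{pair process} is the resulting finite-state Markov chain. Its generator is denoted by $\cL$.
\end{definition}

All estimates for the pair process are uniform over the control, the initial coloring and the $\mu$-expander $H$ on $M$ vertices. Let $n_i$ and $n_i'$ be the numbers of vertices of color $i$ in the first and second colony, and let $u=n/M$ and $u'=n'/M$. Let $\tau_\delta$ be the first time at which $(u,u')\notin\Delta_\delta^2$.

The next lemma says that noise spreads out the law of $(u,u')$, however fast the colonies oscillate. The proof follows Nash's argument for heat kernels.

\begin{lemma}\label{lem:density}
Fix $\mu$, $\delta>0$ and $0<s<S$. There is $C$ such that for every continuous $\varphi\ge0$ on $\Delta_\delta^2$,
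\[
\limsup_{M\to\infty}\ \sup_{s\le t\le S}\E[\varphi(u(t),u'(t));\,\tau_\delta>t]\le C\|\varphi\|_{L^4(\Delta_\delta^2)}.
\]
\end{lemma}
\begin{proof}
Let $\QQ$ be the law of the process in which only predators in a vertex's own colony count. Under $\QQ$ the colonies are independent, and $n$ jumps to $n+\mathbf d_i$ at rate $n_{i-1}n_i/\mu$, where $\mathbf d_i$ raises coordinate $i$ by one and lowers coordinate $i-1$ by one. Kill this chain when $n/M$ leaves $\Delta_\delta$, and let $p_t(n)$ be the probability that it is alive and at $n$ at time $t$.

For $n/M\in\Delta_\delta$, set $\pi(n)=\prod_j(M/n_j)\in[1,\delta^{-\kappa}]$ and $\rho_t(n)=p_t(n)/\pi(n)$. Extend $\rho_t$ by zero to the lattice $\{n\in\Z^\kappa:\sum_jn_j=M\}$, which has dimension $k=\kappa-1$. The flux
\[
J_i(n)=\pi(n)\frac{n_{i-1}n_i}\mu=\frac{M^2}\mu\prod_{j\ne i-1,i}\frac M{n_j}\ \ge\ \frac{M^2}\mu
\]
is constant along each line in direction $\mathbf d_i$, and we extend it accordingly. The forward equation therefore reads $\pi(n)\dot\rho_t(n)=\sum_iJ_i(n)(\rho_t(n-\mathbf d_i)-\rho_t(n))$ for $n/M\in\Delta_\delta$. Summing along each line, we see that $y(t)=\sum_n\pi(n)\rho_t(n)^2$ satisfies
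\[
\dot y=-\sum_{i,n}J_i(n)\big(\rho_t(n-\mathbf d_i)-\rho_t(n)\big)^2.
\]
The vectors $\mathbf d_1,\dots,\mathbf d_k$ identify the lattice with $\Z^k$. There the Nash inequality states that $\|\rho\|_2^{2+4/k}\le C\|\nabla\rho\|_2^2\|\rho\|_1^{4/k}$ for finitely supported $\rho$ (see~\cite{CKS}). Since $\|\rho_t\|_1\le1$, we obtain $\dot y\le-cM^2y^{1+2/k}$, and so $\sum_np_t(n)^2\le CM^{-k}$ for $t\ge s$. By independence and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Qbound}
\E_\QQ[\varphi(u(t),u'(t))^2;\,\tau_\delta>t]\le C\Big(M^{-2k}\sum_{n,n'}\varphi(n/M,n'/M)^4\Big)^{1/2}.
\end{equation}

Before $\tau_\delta$, a vertex $v$ jumps at some rate $\beta_v\ge\delta\Omega$ under $\QQ$, and at rate $\beta_v+\gamma_v$ with $0\le\gamma_v\le D$ in the pair process. Let $L$ be the likelihood ratio of the pair process with respect to $\QQ$, up to time $t\wedge\tau_\delta$. Then $L^2$ is the likelihood ratio for the rates $(\beta_v+\gamma_v)^2/\beta_v$, multiplied by $\exp\int_0^{t\wedge\tau_\delta}\sum_v\gamma_v^2/\beta_v$. There are $2M$ vertices, so $\E_\QQ L^2\le\exp(2D^2\mu S/\delta)$, which does not depend on $M$. The lemma follows from the Cauchy--Schwarz inequality and the convergence of the Riemann sum in~\eqref{eq:Qbound}.
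\end{proof}

\begin{lemma}\label{lem:avg}
Fix $\mu$, $\delta>0$ and $S>0$. Then
\[
\lim_{M\to\infty}\E\sup_{t\le S\wedge\tau_\delta}\Big|\int_0^tF(u(r),u'(r))\,dr\Big|=0.
\]
\end{lemma}
\begin{proof}
Fix $\ell>0$ and $s\in(0,S)$, and let $t_j=j\ell/\Omega$. The drift of $u_i$ is $\Omega u_i(u_{i-1}-u_{i+1})+O(1)$, and its martingale part has variance $O(1)$ per unit time. By Doob's and Gronwall's inequalities,
\[
\E\sup_{t_j\le t\le t_{j+1}}|u(t)-\Phi_{\Omega(t-t_j)}u(t_j)|\le C_\ell M^{-1/2},
\]
where the flow is extended to the closed simplex. The same holds for $u'$. Orbits started in $\Delta_\delta$ stay in $\Delta_{\delta^\kappa}$, and $F$ is bounded and Lipschitz on $\Delta_{\delta^\kappa}^2$. So on the event $\{\tau_\delta\ge t_{j+1}\}$, the integral of $F$ over $[t_j,t_{j+1}]$ equals
\[
\frac\ell\Omega\Big(F_\ell(u(t_j),u'(t_j))+\text{error}\Big),
\]
where the error has expected absolute value at most $C_\ell M^{-1/2}$.

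The intervals with $t_j<s$, together with the last incomplete interval, contribute at most $C(s+\ell/\Omega)$. We apply Lemma~\ref{lem:density} with $\varphi=|F_\ell|$ to the others. The upper limit of the expectation in the statement is then at most $Cs+C_s\|F_\ell\|_{L^4(\Delta_\delta^2)}$. Here $C_s$ does not depend on $\ell$, and $C$ depends on neither $s$ nor $\ell$. By Lemma~\ref{lem:nonres} and bounded convergence, the norm tends to zero as $\ell\to\infty$. Finally, let $s\to0$.
\end{proof}

\section{Proof of Fluctuation}\label{sec:fluc}
We measure how close a colony is to losing a color by
\[
\Psi(n)=\sum_i\ \sum_{m=n_i+1}^M\frac1m.
\]
This is a version of $-\log\prod_iu_i$ that stays finite when colors are missing. Let $a_i$ be the number of predators outside the first colony, summed over the vertices of color $i-1$ in that colony, and including those supplied by the control. Then $n$ jumps by $\mathbf d_i$ at rate
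\[
\lambda_i=\frac{n_{i-1}n_i+a_i}\mu,\qquad\text{where } 0\le a_i\le D\mu n_{i-1}.
\]
Define
\[
r_i=\frac{n_{i-1}}{n_i+1},\qquad R=\sum_ir_i,\qquad s_i=\frac{a_i}{\mu(n_i+1)},\qquad \delta(b)=\tfrac12e^{-b}.
\]
The next two lemmas also hold with the colonies exchanged.

\begin{lemma}\label{lem:psi}{\ }
\begin{enumerate}
\item[i)] $\Psi\le\kappa\big(1+\log\kappa+(\kappa-1)\log(1+R)\big)$.
\item[ii)] Let $M\ge2e^b$. While $\Psi\le b$, we have $u\in\Delta_{\delta(b)}$ and $R\le\kappa/\delta(b)$, the jumps of $\Psi$ have size at most $1/(\delta(b)M)$, and the predictable quadratic variation of its martingale part grows at rate at most $2/(\delta(b)^2\mu)$.
\item[iii)] $\cL\Psi\le\kappa D+R/\mu-\sum_is_i$.
\item[iv)] If $n_{i-1}>0$, then $s_i\ge r_i\big(u_i'-2/\sqrt{\mu u_{i-1}}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $i$th term of $\Psi$ lies between $\log\frac{M+1}{n_i+1}$ and $1+\log\frac{M+1}{n_i+1}$. We have $n_{i-1}+1\le(1+R)(n_i+1)$ for all $i$, and $n_j+1\ge(M+1)/\kappa$ for some $j$. This gives (i). If $\Psi\le b$, then $n_i+1\ge e^{-b}(M+1)$ for all $i$. A jump by $\mathbf d_i$ changes $\Psi$ by $1/n_{i-1}-1/(n_i+1)$, and the total jump rate of the colony is at most $2M\Omega$. This gives (ii).

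Since $\sum_in_i=\sum_in_{i-1}$,
\[
\cL\Psi\le\sum_i\Big(\frac{n_i}\mu+D\Big)-\sum_i\frac{n_{i-1}n_i+a_i}{\mu(n_i+1)}=\kappa D+\sum_i\frac{n_{i-1}-a_i}{\mu(n_i+1)},
\]
which is (iii). For (iv), $a_i$ is at least the number of edges from color $i-1$ in the first colony to color $i$ in the second. Applying the spectral bound in Definition~\ref{def:thick} to the indicators of these two sets, as in the expander mixing lemma, shows that this number is at least $\mu n_{i-1}u_i'-2\sqrt{\mu n_{i-1}M}$.
\end{proof}

By (i), we can fix $\psi=\psi(\kappa,D)\ge\kappa\log\kappa$ such that
\begin{equation}\label{eq:psi}
\Psi\ge\psi\quad\text{implies}\quad R\ge2\kappa(\kappa D+1).
\end{equation}

\begin{definition}
A colony is \textbf{good} iff its counts satisfy $\Psi\le\psi+1$.
\end{definition}

A good colony revives its neighbor in two stages. First it brings the neighbor's value of $\Psi$ down to a constant, which may be much larger than $\psi$. Then Lemma~\ref{lem:avg} applies and makes both colonies good.

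Part (iv) does not suffice for the first stage, because a rare color may have no predators at all in the other colony. However, the vertices of a good colony run quickly through all the colors, so this cannot last. The next lemma accounts for this by a bounded correction to $\Psi$.

\begin{lemma}\label{lem:corr}
For each $\delta\in(0,1)$ there is $c=c(\delta,\kappa)>0$ with the following property. If $\mu\ge1/c$, there is a function $\widetilde\Psi$ of the coloring of the two colonies such that $\Psi(n)\le\widetilde\Psi\le\Psi(n)+\kappa$, and
\[
\cL\widetilde\Psi\le\kappa D-cR\qquad\text{whenever }u'\in\Delta_\delta.
\]
\end{lemma}
\begin{proof}
Fix $i$. For $j\in\Z_\kappa$, let $e_j$ be the number of edges from color $i-1$ in the first colony to color $j$ in the second, and put
\[
\chi_i=\frac1{1+\mu u_{i-1}},\qquad Z_j=\frac{\chi_i\,e_j}{\mu(n_i+1)}.
\]
Then $\sum_jZ_j=\chi_ir_i$ and $Z_i\le s_i$. Also $Z_j\le\chi_in_{i-1}\le\Omega$.

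Suppose $u'\in\Delta_\delta$. Each vertex of color $j-1$ in the second colony advances at rate at least $\delta\Omega$, which contributes at least $\delta\Omega Z_{j-1}$ to $\cL Z_j$. Only three kinds of jumps can decrease $Z_j$.
\begin{itemize}
\item A vertex of color $j$ in the second colony advances. These jumps contribute at least $-2\Omega Z_j$.
\item A vertex of color $i-1$ in the first colony advances. The loss of its edges contributes at least $-2\Omega Z_j$. The increase of $n_i$ contributes at least $-\lambda_iZ_j/(n_i+2)\ge-(\Omega+s_i)Z_j\ge-\Omega Z_j-\Omega s_i$.
\item A vertex of color $i-2$ in the first colony advances. This happens at rate $\lambda_{i-1}\le\Omega n_{i-1}+DM$, and it lowers $\chi_i$ by a fraction at most $\chi_i/\Omega$. The contribution is at least $-\chi_i(n_{i-1}+D\mu)Z_j\ge-2\Omega Z_j$.
\end{itemize}
Altogether, $\cL Z_j\ge\Omega(\delta Z_{j-1}-7Z_j-s_i)$. Let $q=\delta/14$ and $\Theta_i=\Omega^{-1}\sum_{m=0}^{\kappa-2}q^mZ_{i-m}$. Then $0\le\Theta_i\le2$, and
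\[
\cL\Theta_i\ \ge\ \frac\delta2\,q^{\kappa-2}\sum_{j\ne i}Z_j-7Z_i-2s_i\ \ge\ q^{\kappa-1}\chi_ir_i-10s_i.
\]
Set $\widetilde\Psi=\Psi+\kappa-\frac1{20}\sum_i\Theta_i$. By Lemma~\ref{lem:psi}(iii),
\[
\cL\widetilde\Psi\le\kappa D+\frac R\mu-\sum_i\Big(\frac{s_i}2+\frac{q^{\kappa-1}}{20}\chi_ir_i\Big).
\]
If $\mu u_{i-1}\ge16/\delta^2$, then $s_i\ge\delta r_i/2$ by Lemma~\ref{lem:psi}(iv). Otherwise $\chi_i\ge(1+16/\delta^2)^{-1}$. In both cases the $i$th summand is at least $2cr_i$ for a suitable $c=c(\delta,\kappa)>0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pair}
For each $\varepsilon>0$ there are $T$ and $\mu_0$ such that the following holds for each $\mu\ge\mu_0$ and all large enough $M$. If one colony of the pair process is good at time $0$, then for each $t\in[T,2T]$, both are good at time $t$ with probability at least $1-\varepsilon$.
\end{lemma}
\begin{proof}
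Assume the second colony is good at time $0$. Let $\sigma$ be the first time at which $\Psi(n')>\psi+2$, and put $\delta=\delta(\psi+2)$ and $t_*=1/(2\kappa D+2)$. For $\mu\ge\kappa/\delta$, Lemma~\ref{lem:psi} shows that $\Psi(n')$ has drift at most $\kappa D+1$ before $\sigma$. So $\sigma\le t_*$ requires its martingale part to reach $1/2$. By Doob's inequality, $\PP(\sigma\le t_*)\le8t_*/(\delta^2\mu)$, which is at most $\varepsilon/4$ for large $\mu$.

Before $\sigma$, Lemmas~\ref{lem:corr} and~\ref{lem:psi}(i) give $\cL\widetilde\Psi\le C_1-c_1\widetilde\Psi^2$, where $C_1,c_1>0$ depend only on $\kappa$ and $D$. Let $y(t)=\E[\widetilde\Psi(t);\sigma>t]$. Since $\widetilde\Psi\ge0$, Dynkin's formula and Jensen's inequality give $\dot y\le C_1-c_1y^2$ almost everywhere. Whatever the value of $y(0)$, it follows that
\[
y(t_*)\le C_2:=\frac1{c_1t_*}+\sqrt{\frac{C_1}{c_1}}.
\]
Let $b=\max(\psi+2,\,4C_2/\varepsilon)$ and $T=t_*+b$, and note that neither depends on $\mu$ or $M$. By Markov's inequality, both colonies have $\Psi\le b$ at time $t_*$ with probability at least $1-\varepsilon/2$.

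Restart the clock from such a state, and let $\tau$ be the first time at which either colony has $\Psi>b+1$. Then $\tau\le\tau_{\delta(b+1)}$. Take $\mu$ so large that $1/\mu+2/\sqrt{\mu\delta(b+1)}\le1/(2\kappa)$. Before $\tau$, Lemma~\ref{lem:psi}(iii) and (iv) give
\[
\cL\Psi(n)\le\kappa D-\frac R{2\kappa}-\sum_i\Big(u_i'-\frac1\kappa\Big)r_i=\kappa D-\frac R{2\kappa}-F(u,u')+O(1/M).
\]
We bound the martingale part of $\Psi(n)$ by Doob's inequality, taking $\mu$ large. We then bound the integral of $F$ by Lemma~\ref{lem:avg}, taking $M$ large. We do the same for the second colony. In view of~\eqref{eq:psi}, the following holds for both colonies with probability at least $1-\varepsilon/2$:
\begin{equation}\label{eq:descent}
\Psi(t)\le\Psi(s)-(t-s)+\tfrac12\quad\text{whenever } s\le t\le\tau\wedge2T\text{ and }\Psi\ge\psi\text{ on }[s,t).
\end{equation}

Suppose~\eqref{eq:descent} holds, and let $t\le\tau\wedge2T$. If $\Psi\ge\psi$ on $[0,t)$, then $\Psi(t)\le b+\frac12-t$. Otherwise let $s=\sup\{r<t:\Psi(r)<\psi\}$. For large $M$ the jumps of $\Psi$ are at most $\frac12$, so $\Psi(s)\le\psi+\frac12$, and hence $\Psi(t)\le\psi+1$. Thus both colonies satisfy
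\[
\Psi(t)\le\max\big(b+\tfrac12-t,\ \psi+1\big)\qquad\text{for all }t\le\tau\wedge2T.
\]
This forces $\tau>2T$, and it shows that both colonies are good throughout $[b,2T]$. On the original clock, this interval contains $[T,2T]$.
\end{proof}

Failures in distant pairs are not independent, and we have no useful bound on how far influence travels in time $T$. Uniformity over controls gives a substitute for independence.

\begin{lemma}\label{lem:product}
Consider the CPS on $G\langle H\rangle$, with parameters as in Lemma~\ref{lem:pair}, from any initial coloring. Take $m$ disjoint pairs of adjacent colonies, each containing a good colony at time $0$, and let $t\in[T,2T]$. The probability that every pair contains a colony that is not good at time $t$ is at most $\varepsilon^m$.
\end{lemma}
\begin{proof}
Let $V(s,\cdot)$, for $0\le s\le t$, be the function on colorings of two colonies that solves $-\partial_sV=\max\cL V$, with $V(t,\cdot)$ the indicator that some colony is not good. The maximum is over the finitely many values of the control, so this is a Lipschitz system of ordinary differential equations. Choosing a maximizer defines a control, and $V$ is the failure probability under that control. Hence $0\le V\le1$, and by Lemma~\ref{lem:pair}, $V(0,\cdot)\le\varepsilon$ when one colony is good.

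In the CPS, the jump rates of a pair agree at every moment with those given by some value of the control. So $V$, evaluated along each pair, has nonpositive drift. Each jump affects at most one pair, so the product of these $m$ nonnegative processes is a supermartingale. Comparing its expectations at times $0$ and $t$ proves the lemma.
\end{proof}

We finish with a comparison to oriented percolation, using the following form of~\cite[Theorem~4.1]{D95}. Let the sites $(k,l)\in\Z\times\Z_{\ge0}$ with $k+l$ even be open or closed at random. Suppose that, for every $m$, any $m$ sites at mutual $\ell^\infty$-distances greater than $2$ are all closed with probability at most $\gamma^m$. Given $\eta>0$, if $\gamma$ is small enough, then with probability at least $1-\eta$ there is an infinite path of open sites $(k_l,l)_{l\ge0}$ with $k_0=0$ and $|k_{l+1}-k_l|=1$.

\begin{proof}[Proof of Theorem~\ref{thm:coex}]
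Take $\gamma$ as above, and apply Lemma~\ref{lem:pair} with $\varepsilon=\gamma/2$. Let $\delta_0=\delta(\psi+1)$, so that a good colony has at least $\delta_0M$ vertices of each color. Initially $\Psi\to\kappa\log\kappa$ in probability as $M\to\infty$. So for large $M$, the colonies are independently good at time $0$, each with probability at least $1-\varepsilon$.

Fix $x$ and $t\ge T$. Choose times $0=t_0<\dots<t_N=t$ with gaps in $[T,2T]$. As $G$ is infinite and transitive, it contains a doubly infinite self-avoiding path $(x_k)_{k\in\Z}$ with $x_0=x$. Declare $(k,l)$ closed in the following two cases, and open otherwise.
\begin{itemize}
\item $1\le l\le N$, the colony at $x_k$ is good at time $t_{N-l}$, and one of the colonies at $x_{k\pm1}$ is not good at time $t_{N-l+1}$.
\item $l=N+1$, and one of the colonies at $x_{k\pm1}$ is not good at time $0$.
\end{itemize}
Sites in one row at distance greater than $2$ involve disjoint sets of colonies. By Lemma~\ref{lem:product}, a union bound over the choices of sign, and the Markov property at the times $t_j$, any $m$ sites at mutual distances greater than $2$ are all closed with probability at most $(2\varepsilon)^m$. So an infinite open path exists with probability at least $1-\eta$. Following it from row $N+1$ to row $0$, we see that the colony at $x_{k_{N-j}}$ is good at time $t_j$ for each $j\le N$. Therefore
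\begin{equation}\label{eq:good}
\PP(\text{the colony at $x$ is good at time $t$})\ge1-\eta\qquad\text{for all }t\ge T,
\end{equation}
which proves the first assertion.

The CPS is a Feller process on a compact space, so any subsequential limit $\nu$ of the time averages of its law is stationary. It is invariant under the automorphisms of $G$, and it inherits~\eqref{eq:good}. A color that is absent never reappears, so the event that all colors are present is invariant in the stationary process. Conditioning $\nu$ on this event preserves stationarity, invariance and the bound~\eqref{eq:good}. Finally, a nonempty invariant random subset of an infinite transitive graph is almost surely infinite, so each color occurs in infinitely many colonies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluc}]
Take $\eta=1/2$ above. Call a colony \textit{recurrent} if it is good at infinitely many of the times $T,2T,3T,\dots$. By~\eqref{eq:good}, a given colony is recurrent with probability at least $1/2$. The existence of a recurrent colony is an event determined by the independent initial colors and clocks, and it is invariant under the automorphisms of $G$. By ergodicity it has probability one.

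By Lemma~\ref{lem:product} with $m=1$ and the conditional Borel--Cantelli lemma, every neighbor of a recurrent colony is almost surely recurrent. Since $G$ is connected, all colonies are recurrent.

If the colony of a vertex $v$ is good at time $jT$, then $v$ has a predator $w$. With a positive probability that does not depend on $j$ or on the past, the clock from $w$ to $v$ rings during $[jT,(j+1)T]$ and no other clock directed to $v$ or $w$ does. In that case $v$ changes color. By the conditional Borel--Cantelli lemma again, $v$ almost surely changes color infinitely often.
\end{proof}

\section{Open questions}
The original problem remains open, already for five colors.

\begin{question}
Does the CPS with $\kappa\ge5$ fluctuate on the nearest-neighbor lattice $\Z^d$ for some $d\ge2$?
\end{question}

When $\kappa$ is even, the time averages along an orbit of~\eqref{eq:ode} are forced to agree only among colors of the same parity. A neighbor may then supply one parity class at an arbitrarily low rate, and the gain used in Lemma~\ref{lem:pair} is lost.

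\begin{question}
Do Theorems~\ref{thm:fluc} and~\ref{thm:coex} hold for even $\kappa\ge6$? Does the answer for $G=\Z^d$ depend on $d$?
\end{question}

We chose the graph after choosing the number of colors. In the opposite order, the question seems to be open even on the regular trees considered in~\cite{BS}.

\begin{question}
Is there a vertex-transitive graph of finite degree on which the CPS fluctuates for infinitely many $\kappa$? On a fixed regular tree of degree at least three, does it fixate for all large $\kappa$?
\end{question}

\end{document}
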